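# Inseparability without Randomness for Disjoint NP Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortnow, Lutz, and Mayordomo proved that, if NP does not have measure 0 in EXP, then for every $k$ some disjoint NP pair is $\mathrm{TIME}(2^{n^k})$-inseparable. Our main theorem replaces randomness by mild average-case hardness. It suffices that some tally language in NP disagree with every $\mathrm{TIME}(2^{O(n^k)})$ language on a fixed positive fraction of every long initial segment. We also show that, if no quasipolynomial-time martingale makes more than a fixed quasipolynomial profit on all of NP, then there are pairs that resist separation at almost every length, even with $n^k$ bits of advice. Relative to oracles, both hypotheses are strictly weaker than the measure hypothesis, and the bound on the profit is optimal.

## 1. Introduction

Most lower bounds for problems in NP are conditional, so it matters which features of a hypothesis they really need. This paper takes up that question for promise problems [5].

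A *disjoint NP pair* is a pair $(A,B)$ of disjoint languages in NP. A *separator* of the pair is a set $S$ with $A\subseteq S$ and $S\cap B=\emptyset$, and the pair is *$\mathcal C$-inseparable* if the class $\mathcal C$ contains no separator. Such pairs arise in public-key cryptography [5, 8] and in propositional proof complexity [15]. P-inseparable disjoint NP pairs exist if $\mathrm P\ne\mathrm{UP}$ [8] or $\mathrm P\ne\mathrm{NP}\cap\mathrm{coNP}$, but relative to some oracles $\mathrm P\ne\mathrm{NP}$ is not enough [9].

Fortnow, Lutz, and Mayordomo [6] showed that the measure hypothesis $\mu(\mathrm{NP}\mid\mathrm{EXP})\ne0$ yields, for every $k$, a $\mathrm{TIME}(2^{n^k})$-inseparable disjoint NP pair. Their proof uses a random language in NP both to make the pair hard and to keep it disjoint. Lutz, Lutz, and Mayordomo [13] later related the resource-bounded dimension of disjoint NP pairs to that of NP. We know of no subsequent work that weakens the hypothesis or strengthens the conclusion of the theorem in [6]. We do both.

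Our main theorem (Theorem 3.5) says that randomness is unnecessary. Suppose that NP contains a tally language on which every $\mathrm{TIME}(2^{O(n^k)})$ algorithm has asymptotic error rate at least $\delta$, for some fixed $\delta>0$. Then some disjoint NP pair is $\mathrm{TIME}(2^{O(n^k)})$-inseparable. The measure hypothesis implies this hypothesis for every $k$. The converse fails badly: relative to an oracle, our hypothesis holds while $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$ and NP has dimension 0 in EXP.

The proof draws on three older ideas. Certifying a set by counting its members is the census technique, as in Mahaney [14]. Replacing an unknown census by a rational near the upper density comes from Barzdin's theorem on approximating computably enumerable sets (see [4, Section 3]). Recovering a string from approximate subset counts by exhaustive search is the reconstruction attack of Dinur and Nissim [3]. Our contribution is a single disjoint NP pair whose separators supply the information that such a search needs.

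We then study an intermediate hypothesis, *polylogarithmic deficiency*. It allows martingales to succeed on NP, provided that they do not succeed too fast. This hypothesis gives a stronger conclusion than that of [6]: there are disjoint NP pairs on which every $\mathrm{TIME}(2^{n^k})/n^k$ algorithm fails at all but finitely many lengths (Theorem 4.3). Figure 1 displays these implications. Finally, we prove that no relativizing argument can obtain exponential inseparability from a superpolylogarithmic bound on deficiency, or from $\dim(\mathrm{NP}\mid\mathrm{EXP})=1$.

## 2. Preliminaries

Logarithms are base 2. The standard enumeration of $\{0,1\}^*$ is $s_0,s_1,\ldots$, and $R[0..N-1]$ denotes the first $N$ bits of the characteristic sequence of a language $R$. For $x,y\in\{0,1\}^n$, we write $\#(x)$ for the number of 1s in $x$ and $\Delta(x,y)$ for the Hamming distance. The operations $\bar x$ and $x\wedge y$ and the order $x\le y$ are taken bitwise. We put
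$$\mathcal D_k=\mathrm{TIME}(2^{O(n^k)}),$$
so that $\mathcal D_1=\mathrm E$ and $\mathrm{TIME}(2^{n^k})\subseteq\mathcal D_k$.

A language is *tally* if it is a subset of $\{0\}^*$. For any language $L$, let $\tau_n(L)$ be the $n$-bit string whose bit $i$, for $0\le i<n$, is 1 iff $0^i\in L$.

**Definition 2.1.** For a tally language $T$ and a language $L$, let
$$\operatorname{dist}(T,L)=\liminf_{n\to\infty}\frac{\Delta(\tau_n(T),\tau_n(L))}{n}.$$
We say that $T$ is *far from* a class $\mathcal C$ if there is a $\delta>0$ such that $\operatorname{dist}(T,L)\ge\delta$ for all $L\in\mathcal C$.

A *martingale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $2d(w)=d(w0)+d(w1)$ for all $w$. It is a *$\mathrm p_2$-martingale* if it is rational-valued and computable in time $2^{(\log|w|)^{O(1)}}$. We use the following standard formulations of Lutz's measure and dimension [11, 12].

- $\mu(\mathrm{NP}\mid\mathrm{EXP})=0$ if some $\mathrm p_2$-martingale is unbounded on the prefixes of every $R\in\mathrm{NP}$.
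- $\dim(\mathrm{NP}\mid\mathrm{EXP})$ is the infimum of all $s$ for which some $\mathrm p_2$-martingale $d$ satisfies $\limsup_N2^{(s-1)N}d(R[0..N-1])=\infty$ for every $R\in\mathrm{NP}$.

Grading martingales by their rate of success goes back to Schnorr [16]. We use it in the following form.

**Definition 2.2.** NP has *deficiency at most $g$* if, for every $\mathrm p_2$-martingale $d$, there is an $R\in\mathrm{NP}$ such that
$$d(R[0..N-1])\le2^{g(N)}$$
for all sufficiently large $N$. NP has *polylogarithmic deficiency* if this holds with $g(N)=(\log N)^c$ for some positive integer $c$.

The definitions immediately give the following.

**Observation 2.3.** If $\mu(\mathrm{NP}\mid\mathrm{EXP})\ne0$, then NP has polylogarithmic deficiency. If NP has deficiency at most $g$ for some $g(N)=o(N)$, then $\dim(\mathrm{NP}\mid\mathrm{EXP})=1$.

## 3. Inseparable Disjoint NP Pairs and the Approximability of NP

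This section proves the main theorem. We first explain the idea.

Let $T\in\mathrm{NP}$ be tally. A string $x\in\{0,1\}^n$ divides the positions of $\tau_n(T)$ into two parts. For each part, the assertion that it contains at least $t$ of the 1s of $\tau_n(T)$ is an NP assertion. If $\tau_n(T)$ has fewer than $2t$ 1s, then at most one of the two assertions is true, and we have a disjoint NP pair. If $\tau_n(T)$ has *almost* $2t$ 1s, then the answers of a separator on all $2^n$ divisions almost determine $\tau_n(T)$.

The difficulty is that we must choose $t$ without knowing how many 1s there are. A random language has density $\frac12$, but the density of $T$ may fluctuate arbitrarily. What saves us is that only disjointness is needed at every length. To contradict the hardness of $T$, it is enough to approximate it at infinitely many lengths. We therefore place $2t/n$ just above the upper density of $T$.

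**Construction 3.1.** Fix a tally language $T$, integers $b\ge2$ and $n_0$, and a rational $q>0$. Let $G=\{b,b^2,b^3,\ldots\}$ and $t(n)=\lceil qn/2\rceil$.

1. For $y\in\{0,1\}^n$, define
$$A(y)=\{x\in\{0,1\}^n\mid\#(x\wedge y)\ge t(n)\},$$
$$B(y)=\{x\in\{0,1\}^n\mid\#(\bar x\wedge y)\ge t(n)\}.$$
2. Let $A=\bigcup A(\tau_n(T))$ and $B=\bigcup B(\tau_n(T))$, where the unions are over all $n\in G$ with $n\ge n_0$.

**Observation 3.2.**

1. If $T\in\mathrm{NP}$, then $A,B\in\mathrm{NP}$. The same holds with NE in place of NP.
2. If $\#(\tau_n(T))<qn$ for all $n\in G$ with $n\ge n_0$, then $A\cap B=\emptyset$.

For part 1, guess $t(n)$ positions $i$ on the appropriate side of $x$, with a witness that $0^i\in T$ for each. For part 2, note that $\#(x\wedge y)+\#(\bar x\wedge y)=\#(y)$ and $qn\le2t(n)$.

Two lemmas show how a separator reveals $T$.

**Lemma 3.3.** Let $y,z\in\{0,1\}^n$ each have at least $t=t(n)$ 1s. If one set $S$ separates both $(A(y),B(y))$ and $(A(z),B(z))$, then
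$$\Delta(y,z)\le4t-2-\#(y)-\#(z).$$

*Proof.* Let $Y$ and $Z$ be the sets of positions of the 1s in $y$ and $z$. Suppose that $|Y\cup Z|\ge2t$. Choose a $t$-element set $X\subseteq Y$, using as many elements of $Y-Z$ as possible.

If $|Y-Z|\ge t$, then $Z-X=Z$. Otherwise $X\supseteq Y-Z$, so $|Z-X|=|Y\cup Z|-t$. In both cases $|Z-X|\ge t$. The characteristic string of $X$ thus lies in $A(y)\cap B(z)$, so it is both in $S$ and outside $S$.

Hence $|Y\cup Z|\le2t-1$. The lemma follows because $\Delta(y,z)=2|Y\cup Z|-|Y|-|Z|$. ∎

**Lemma 3.4.** Let $k\ge1$, and let $p$ be a rational with $q/2\le p<q$. Assume that $\#(\tau_n(T))\ge pn$ for infinitely many $n\in G$. If $(A,B)$ has a separator $S\in\mathcal D_k$, then there is an $L\in\mathcal D_k$ with
$$\operatorname{dist}(T,L)\le2(q-p)+\frac1b.$$

*Proof.* For $n\in G$, call $y\in\{0,1\}^n$ *plausible* if $\#(y)\ge pn$ and $S$ separates $(A(y),B(y))$. Let $y_n$ be the first plausible string, or $0^n$ if there is none. By trying all $y$ and all $x$ of length $n$, we can compute $y_n$ in time $2^{O(n^k)}$.

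Put $0^i\in L$ iff bit $i$ of $y_n$ is 1, where $n$ is the least element of $G$ greater than $i$. Since $n\le b\cdot\max\{i,1\}$, we have $L\in\mathcal D_k$.

Consider any of the infinitely many $n\in G$ with $n\ge n_0$ and $\#(\tau_n(T))\ge pn$. Then $\tau_n(T)$ is plausible, so $y_n$ is plausible too. Since $p\ge q/2$, both strings have at least $t(n)$ 1s. Lemma 3.3 gives
$$\Delta(\tau_n(T),y_n)\le4t(n)-2-2pn<2(q-p)n+2.$$
The strings $\tau_n(L)$ and $y_n$ agree at all positions $i\ge n/b$. Therefore
$$\Delta(\tau_n(T),\tau_n(L))<2(q-p)n+2+\frac nb$$
for infinitely many $n$. ∎

**Theorem 3.5 (main theorem).** Let $k\ge1$. If NP contains a tally language that is far from $\mathrm{TIME}(2^{O(n^k)})$, then there is a disjoint NP pair that is $\mathrm{TIME}(2^{O(n^k)})$-inseparable.

*Proof.* Let $T\in\mathrm{NP}$ be tally, with $\operatorname{dist}(T,L)\ge\delta>0$ for all $L\in\mathcal D_k$. Fix an integer $b\ge\max\{2,4/\delta\}$, and let
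$$\rho=\limsup_{n\in G}\frac{\#(\tau_n(T))}{n}.$$
Then $\rho\ge\operatorname{dist}(T,\emptyset)\ge\delta$. Choose rationals $p<\rho<q$ with $q-p\le\delta/8$. We have $p\ge7\delta/8\ge q-p$, so $p\ge q/2$.

Since $\rho<q$, there is an $n_0$ such that $\#(\tau_n(T))<qn$ for all $n\in G$ with $n\ge n_0$. By Observation 3.2, Construction 3.1 yields a disjoint NP pair $(A,B)$.

Since $p<\rho$, Lemma 3.4 applies. A separator of $(A,B)$ in $\mathcal D_k$ would give an $L\in\mathcal D_k$ with $\operatorname{dist}(T,L)\le\delta/4+\delta/4<\delta$, which is impossible. ∎

For P-inseparability, the hard language need not even be in NP.

**Corollary 3.6.** If NE contains a tally language that is far from E, then there is a P-inseparable disjoint pair of tally NP languages.

*Proof.* The preceding proof, with $k=1$, gives an E-inseparable disjoint pair $(A,B)$ of NE languages. The languages $\{0^i\mid s_i\in A\}$ and $\{0^i\mid s_i\in B\}$ are disjoint and in NP. If $S\in\mathrm P$ separated them, then $\{s_i\mid0^i\in S\}\in\mathrm E$ would separate $(A,B)$. ∎

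## 4. Deficiency and Almost-Everywhere Inseparability

We now show that polylogarithmic deficiency implies the hypothesis of the main theorem, and that it also yields a more robust kind of inseparability. Both facts rest on one lemma.

**Definition 4.1.** Let $a$ be a positive integer. A *test of degree $a$* is a sequence of sets $U_n\subseteq\{0,1\}^{n^a}$ such that

1. membership in $U_n$ is decidable, uniformly in $n$, in time $2^{n^{O(1)}}$, and
2. for all sufficiently large $n$, a uniformly random string lies in $U_n$ with probability at most $2^{-n/10}$.

**Test Lemma.** If NP has polylogarithmic deficiency, then for every test $(U_n)$ of degree $a$ there is a tally $T\in\mathrm{NP}$ such that $\tau_{n^a}(T)\notin U_n$ for all sufficiently large $n$.

*Proof.* Let NP have deficiency at most $(\log N)^c$, and put $h=a(c+1)$. For all $i$ from some $i_0\ge1$ on, the binary numeral of $i$ fits in $\lfloor i^{1/h}\rfloor$ bits. Let $x_i$ be this numeral, padded to exactly that length. The strings $x_i$ increase in the standard order.

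For $n\ge40i_0$, let $V_n$ be the set of languages $R$ for which some $u\in U_n$ satisfies
$$x_i\in R\iff u[i]=1\qquad\text{for all }i\text{ with }n/40\le i<n^a.$$
Under the uniform measure on languages, for large $n$,
$$\Pr(V_n)\le2^{\lceil n/40\rceil}2^{-n/10}\le2^{1-3n/40}.$$
Let $d_n(w)=\Pr(V_n\mid w)/\Pr(V_n)$, where we condition on having the prefix $w$. If $V_n$ is empty, let $d_n=1$. Define the martingale
$$d=\sum_{n\ge40i_0}\frac{d_n}{n(n+1)}.$$
We have $d_n(w)=1$ unless $w$ includes the position of $x_{\lceil n/40\rceil}$, which requires $n\le40(1+\log|w|)^h$. Each term in this range can be computed by listing $U_n$, and the remaining terms telescope. So $d$ is a $\mathrm p_2$-martingale.

Take $R\in\mathrm{NP}$ with $d(R[0..N-1])\le2^{(\log N)^c}$ for all large $N$. Let $T=\{0^i\mid i\ge i_0\text{ and }x_i\in R\}$. Then $T\in\mathrm{NP}$.

Suppose that $\tau_{n^a}(T)\in U_n$ with $n$ large, so that $R\in V_n$. The strings $x_i$ with $i<n^a$ have length at most $\ell=\lfloor n^{1/(c+1)}\rfloor$. For $N=2^{\ell+1}-1$, we therefore have
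$$d(R[0..N-1])\ge\frac{2^{3n/40-1}}{n(n+1)}.$$
But $(\log N)^c\le(\ell+1)^c=o(n)$. Hence this can happen for only finitely many $n$. ∎

Let $M_1,M_2,\ldots$ be a standard enumeration of deterministic machines.

**Theorem 4.2.** If NP has polylogarithmic deficiency, then for every $k\ge1$ it contains a tally language that is far from $\mathcal D_k$.

*Proof.* For $e\le n$, let bit $i$ of $y_{e,n}\in\{0,1\}^n$ be 1 iff $M_e$ accepts $0^i$ within $2^{n^{k+1}}$ steps. Let $U_n$ consist of the strings within distance $n/4$ of some $y_{e,n}$. By Hoeffding's inequality, $U_n$ has probability at most $n\exp(-n/8)$, so $(U_n)$ is a test of degree 1.

Let $T$ be given by the Test Lemma. For each $L\in\mathcal D_k$ there is an $e$ with $\tau_n(L)=y_{e,n}$ for all large $n$. Thus $\operatorname{dist}(T,L)\ge1/4$. ∎

By Observation 2.3 and Theorem 4.2, our main theorem contains that of [6].

An ordinary inseparable pair may have its hard instances at very few lengths, and a little advice may suffice to list them. Indeed, the pair in [6] is designed to have about one string of each length on each side. The next theorem removes both limitations. As in [6], disjointness comes from the absence of long runs of 1s.

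**Theorem 4.3.** If NP has polylogarithmic deficiency, then for every $k\ge1$ there is a disjoint NP pair $(A,B)$ with the following property. For every $S\in\mathrm{TIME}(2^{n^k})/n^k$ and all but finitely many $n$, the set $S$ does not separate $(A\cap\{0,1\}^n,\,B\cap\{0,1\}^n)$.

*Proof.* Let $m=\lfloor n/2\rfloor$ and $r=n^{k+1}$, with $n$ large enough that $r\le2^{n-m}$. For $j<r$, let $\langle j\rangle$ be the $(n-m)$-bit numeral of $j$. Divide the first $rm$ bits of a string $u\in\{0,1\}^{n^{k+2}}$ into rows $u_0,\ldots,u_{r-1}$ of length $m$. Put $u\in U_n$ if one of the following holds.

1. Some row is $1^m$.
2. There are $e\le n$ and $\alpha\in\{0,1\}^{n^k}$ such that, for every $j<r$, the machine $M_e$ with advice $\alpha$ and time limit $2^{n^{k+1}}$ accepts $\langle j\rangle u_j$ and does not accept $\langle j\rangle\overline{u_j}$.

For fixed $e$, $\alpha$, and $j$, the requirement in condition 2 cannot hold for both a row and its complement. It therefore holds with probability at most $1/2$. The rows are independent, so
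$$\Pr(U_n)\le r2^{-m}+n2^{n^k}2^{-r}\le2^{-n/10}$$
for large $n$. Taking $U_n=\emptyset$ for small $n$, we obtain a test of degree $k+2$. Let $T$ be given by the Test Lemma.

At each sufficiently large length $n$, put $u=\tau_{n^{k+2}}(T)$, so that $u\notin U_n$, and define
$$A\cap\{0,1\}^n=\{\langle j\rangle v\mid j<r,\ v\le u_j\},$$
$$B\cap\{0,1\}^n=\{\langle j\rangle v\mid j<r,\ \bar v\le u_j\}.$$
Both languages are empty at smaller lengths. Membership is certified by witnesses for at most $m$ members of $T$, so $A,B\in\mathrm{NP}$. A string $\langle j\rangle v$ in both would force $u_j=1^m$, so the pair is disjoint.

Finally, $\langle j\rangle u_j\in A$ and $\langle j\rangle\overline{u_j}\in B$ for every $j<r$. If a given $S\in\mathrm{TIME}(2^{n^k})/n^k$ separated the pair at a sufficiently large length $n$, then condition 2 would hold, contradicting $u\notin U_n$. ∎

Applying the theorem with $k+1$ in place of $k$ also excludes separation by circuits of size $n^k$ at all but finitely many lengths.

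$$\begin{array}{ccc}
\mu(\mathrm{NP}\mid\mathrm{EXP})\ne0&&\\
\Downarrow&&\\
\text{NP has polylogarithmic deficiency}&\Longrightarrow&\begin{array}{c}(\forall k)\text{ some disjoint NP pair is almost}\\ \text{everywhere }\mathrm{TIME}(2^{n^k})/n^k\text{-inseparable}\end{array}\\
\Downarrow&&\Downarrow\\
(\forall k)\text{ some tally NP language is far from }\mathcal D_k&\Longrightarrow&\begin{array}{c}(\forall k)\text{ some disjoint NP pair is}\\ \mathrm{TIME}(2^{n^k})\text{-inseparable}\end{array}
\end{array}$$

**Figure 1.** Hypotheses on NP and their consequences for disjoint pairs.

## 5. Oracle Results

The proofs above hold relative to every oracle. We show that neither implication in the left column of Figure 1 can be reversed by a relativizing proof, and that the polylogarithmic bound cannot be relaxed by one. Oracle machines may ask queries as long as their running time permits.

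Our constructions share a random source. Fix a PSPACE-complete set $K$ and a standard encoding $\langle k,x,y\rangle$ of triples, of length at least $k+|x|+|y|$. For $k\ge1$, let $m_k(n)=(n+2)^{k+1}$. The *block* $(k,x)$ consists of the strings $\langle k,x,y\rangle$ with $|y|=m_k(|x|)$.

Choose a set $W$ by deciding all strings independently. A string in a block of size $2^m$ enters $W$ with probability $q_m$, where $(1-q_m)^{2^m}=1/2$. Any other string enters with probability $1/2$. Note that $2^{-m-1}\le q_m\le2^{-m}$. Define
$$R_k^W=\{x\mid W\text{ meets the block }(k,x)\}\in\mathrm{NP}^W.$$

A *strategy with parameter $k$* is an oracle machine that, on input $w$, is stopped after $2^{(n+2)^k}$ steps, where $n=|s_{|w|}|$. Its output is read as a rational $\theta\in[0,1]$, with default value $1/2$. It defines a martingale with initial value 1 by
$$d(w1)=2\theta\,d(w),\qquad d(w0)=2(1-\theta)\,d(w).$$
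Relative to any oracle, every $\mathrm p_2$-martingale is a constant multiple of one defined by a strategy. Enumerate the strategies. Let $k_j$ be the parameter of the $j$th, and let $d_j^W$ be its martingale relative to $K\oplus W$.

The following lemma is a quantitative variant of the theorem of Kautz and Miltersen [10] that NP is not small relative to a random oracle.

**Lemma 5.1.** For each $j$ there is a constant $C_j$ such that, for all $h\ge0$,
$$\Pr\Big[\sup_Nd_j^W\big(R_{k_j}^W[0..N-1]\big)>2^h\Big]\le C_j2^{-h/2}.$$

*Proof.* Write $k=k_j$. Reveal $W$ gradually. For each $x$ in the standard order, run the strategy on the prefix of $R_k^W$ preceding $x$, revealing the strings it queries. Then reveal the whole block $(k,x)$.

The bets on strings of length at most $n$ use at most $Q_n=2^{n+1+(n+2)^k}$ queries. Put $\eta_n=Q_n2^{-m_k(n)}$, so that $\eta_n\le2^{-(n+1)^2}$.

A *hit* is a query to a previously unrevealed string of some block $(k,x')$ that turns out to be in $W$. During a bet at length $n$, such a block has $|x'|\ge n$, so each query is a hit with conditional probability at most $2^{-m_k(n)}$. The total number $H$ of hits therefore satisfies
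$$\mathbb E[2^H]\le\exp\Big(\sum_n\eta_n\Big)<\infty.$$

Each bet multiplies the capital by a factor of at most 2. Let $Z_N$ be the product of the first $N$ factors, omitting the factor for $x$ whenever the block $(k,x)$ has had a hit. The capital after $N$ bets is at most $2^HZ_N$.

If the block $(k,x)$ has had no hit and $|x|=n$, then at most $Q_n$ of its strings are known, all of them absent from $W$. The conditional probability that $x\notin R_k^W$ is then between $1/2$ and $1/2+\eta_n$. So the factor for $x$ has conditional expectation at most $1+2\eta_n$.

Thus $Z_N/\prod_{i<N}(1+2\eta_{|s_i|})$ is a nonnegative supermartingale. The denominators are bounded, because $\sum_n2^n\eta_n<\infty$. Ville's maximal inequality gives $\Pr[\sup_NZ_N>2^{h/2}]=O(2^{-h/2})$, and Markov's inequality gives the same bound for $\Pr[2^H>2^{h/2}]$. ∎

In particular, with probability 1, every $d_j^W$ is bounded on $R_{k_j}^W$, and so $\mu(\mathrm{NP}\mid\mathrm{EXP})\ne0$ relative to $K\oplus W$.

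**Theorem 5.2.** There is an oracle relative to which NP has polylogarithmic deficiency but $\mu(\mathrm{NP}\mid\mathrm{EXP})=0$.

*Proof.* Let $X$ be an oracle relative to which $\mu(\mathrm{NP}\mid\mathrm{EXP})\ne0$. Enumerate the nondeterministic polynomial-time oracle machines. Let $e(i)\le i$ be a polynomial-time function that takes every value infinitely often.

Call $u_i=0^{2^{2^i}}$ the $i$th *flag*. Define a set $F$ of flags by putting $u_i\in F$ iff machine $e(i)$, with oracle $X\oplus F$, has an accepting path on $0^{2^i}$ with fewer than $|u_i|$ steps. Such a path can query only earlier flags, so $F$ is well defined. Our oracle is $X\oplus F$.

For each $i$ with $e(i)=e$, let the martingale $d_e$ bet half its capital that $0^{2^i}$ is in the language iff $u_i\in F$. On the language of machine $e$, it wins all but finitely many of these bets. The sum $\sum_{e\ge0}2^{-e-1}d_e$ is computable in polynomial time, since flag $u_i$ is needed only when $|w|\ge|u_i|$. It is unbounded on every NP language, so $\mu(\mathrm{NP}\mid\mathrm{EXP})=0$.

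Now let $d$ be defined relative to $X\oplus F$ by a strategy with parameter $k$. In its first $N<2^{n+1}$ bets, the strategy can reach at most $1+k\log(n+2)$ flags. Let $d'$ be the average, over a uniformly random set $F'$ of flags, of the martingale that the strategy defines relative to $X\oplus F'$. Then $d'$ is a $\mathrm p_2$-martingale relative to $X$, and
$$d(w)\le2(n+2)^kd'(w)\qquad\text{for }|w|<2^{n+1}.$$
Some $R\in\mathrm{NP}^X$ keeps $d'$ bounded. On this $R$ we have $d(R[0..N-1])=O((\log N)^k)$. Hence NP has deficiency at most $\log N$. ∎

**Theorem 5.3.** There is an oracle relative to which, for every $k$, NP contains a tally language that is far from $\mathcal D_k$, but $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$ and $\dim(\mathrm{NP}\mid\mathrm{EXP})=0$.

*Proof.* Let $V$ be the part of $W$ lying in blocks of the form $(k,0^i)$. At most $(\ell+1)^2$ of these blocks have strings of length at most $\ell$, and each contains at most one member of $W$ in expectation. By Markov's inequality and the Borel–Cantelli lemma, $V$ almost surely has $O(\ell^4)$ strings of length at most $\ell$. Fix a $W$ with this property for which every $d_j^W$ is bounded on $R_{k_j}^W$. Our oracle is $K\oplus V$.

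The tally language $T=R_{k+1}^W\cap\{0\}^*$ is in $\mathrm{NP}^V$. Suppose that $\operatorname{dist}(T,L)<1/4$ for some $L\in\mathcal D_k^{K\oplus V}$. A strategy with parameter $k+1$ and oracle $K\oplus W$ can simulate $V$ and, for all large $i$, bet half its capital on the prediction that $L$ makes for $0^i$. For infinitely many $n$, at least three quarters of the first $n$ predictions are right. Its capital on $R_{k+1}^W$ then reaches $\Omega((27/16)^{n/4})$, a contradiction. So $T$ is far from $\mathcal D_k$ relative to our oracle.

Given a polynomial-size table of an initial part of $V$ as advice, any $R\in\mathrm{NP}^{K\oplus V}$ is decidable in polynomial space, and hence in polynomial time with $K$. Thus $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$.

For the dimension bound we adapt the usual argument for small circuits [11]. By the preceding paragraph, for large $n$ a fixed universal machine prints $R[0..2^{n+1}-2]$, in workspace $2^n$, from a padded program of length $2^{\lfloor n/2\rfloor}$. Regard programs that fail to print such a string within this space as printing zeros.

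To each program associate the martingale that stakes everything on its output at positions $2^{\lfloor n/2\rfloor}\le i<2^{n+1}-1$ and does not bet elsewhere. Let $d_n$ be the average of these martingales, and let $d=\sum_{n\ge0}2^{-n-1}d_n$. On input $w$, only terms with $n\le2\log|w|+1$ have begun to bet. So $d$ is computable in polynomial space, and hence in polynomial time with $K$. For $N=2^{n+1}-1$ we have $d(R[0..N-1])\ge2^{N-O(\sqrt N)}$. Therefore $\dim(\mathrm{NP}\mid\mathrm{EXP})=0$. ∎

Our last theorem locates the threshold for deficiency. Its separator is the query algorithm of Blum and Impagliazzo [1], applied to separability in [7]. We combine it with a Solovay-style construction by closed sets of positive measure, in order to keep NP hard at every large length.

**Theorem 5.4.** Assume that $g(N)/(\log N)^c\to\infty$ for every $c$. There is an oracle relative to which NP has deficiency at most $g$, but every disjoint NP pair has a separator in $\mathrm{TIME}(2^{n^\gamma})$ for every $\gamma>0$.

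*Proof.* The oracle will be $K\oplus W$ for a suitable $W$. Probabilities refer to the distribution defined above.

*Patches and bad events.* A *patch* $\pi$ assigns bits to finitely many strings. Its size is $\|\pi\|=\sum_{u\in\operatorname{dom}\pi}(|u|+1)$, and $W^\pi$ denotes $W$ overwritten by $\pi$. A patch can be written as a word of length $\|\pi\|$ over four letters, so fewer than $4^{r+1}$ patches have size at most $r$. Each string $u$ takes each value with probability at least $2^{-|u|-1}$. Hence, for every measurable set $Y$,
$$\Pr[W^\pi\in Y]\le2^{\|\pi\|}\Pr(Y).\tag{5.1}$$

Let $D(n)=\frac12\min\{g(N)\mid2^n\le N<2^{n+1}\}$. This function eventually exceeds every polynomial. Let $\mathrm{Bad}(j,n)$ be the set of $W$ for which $d_j^W$ exceeds $2^{D(n)}$ on some prefix of $R_{k_j}^W$ of length less than $2^{n+1}$. Define
$$\mathcal E(s,a,n)=\{W\mid W^\pi\in\mathrm{Bad}(j,n)\text{ for some }j\le s\text{ and some }\pi\text{ with }\|\pi\|\le n^a\}.$$
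We need two facts.

**(a)** For fixed $s$ and $a$, we have $\sum_n\Pr(\mathcal E(s,a,n))<\infty$. Indeed, Lemma 5.1 and (5.1) bound the $n$th term by $4\cdot8^{n^a}(C_1+\cdots+C_s)2^{-D(n)/2}$ for large $n$.

**(b)** For fixed $s$ and $a$, there is an integer $f\ge1$ with the following property. Given $n\ge2$ and the oracle $K\oplus W$, we can compute in time $2^{n^f}$ a table of values of $W$ that determines whether $W\in\mathcal E(s',a',n')$, for all $s'\le s$, $a'\le a$, and $n'\le n$.

To obtain the table, consider each $j\le s$ and each $\pi$ with $\|\pi\|\le n^a$. Read the blocks $(k_j,x)$ with $|x|\le n$, run strategy $j$ relative to $K\oplus W^\pi$ along the resulting prefix, and record all queries to $W$. Every oracle that agrees with the table produces the same runs. This also shows that each $\mathcal E(s,a,n)$ is clopen.

*The construction.* We build clopen sets $Z_0\supseteq Z_1\supseteq\cdots$, exponents $a_0\le a_1\le\cdots$, and integers $n_1,n_2,\ldots\ge2$ so that each closed set
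$$X_s=Z_s-\bigcup_{1\le i\le s}\ \bigcup_{n\ge n_i}\mathcal E(i,a_i,n)$$
has positive probability. Let $Z_0$ contain all sets $W$, and let $a_0=1$.

Stage $s+1$ treats the next triple $(M,M',\gamma)$, where $M$ and $M'$ are clocked nondeterministic polynomial-time oracle machines and $\gamma>0$ is rational. Let $Y_z$ be the clopen set of $W$ for which both machines accept $z$ relative to $K\oplus W$.

1. If $\Pr(X_s\cap Y_z)>0$ for some $z$, put $Z_{s+1}=Z_s\cap Y_z$ for one such $z$. Otherwise put $Z_{s+1}=Z_s$.
2. Let $f$ be given by (b) for $s$ and $a_s$. Choose $r\ge1$ so that, on inputs of length $\ell\ge2$, the $W$-queries and answers on any path of $M$ or $M'$ form a patch of size at most $\ell^r$. Put $a_{s+1}=a_s+\lceil2fr/\gamma\rceil$.
3. Using (a), choose $n_{s+1}$ so large that $\Pr(X_{s+1})>0$.

The *support* of $X_s$ is the set of points all of whose neighborhoods meet $X_s$ in positive probability. The supports are nonempty, compact, and nested, and the support of $X_s$ lies in $X_s$. Choose $W$ in their intersection.

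*Deficiency.* Taking the empty patch shows that $W\notin\mathrm{Bad}(j,n)$ for $n\ge n_j$. So $d_j^W(R_{k_j}^W[0..N-1])\le2^{g(N)/2}$ for all large $N$. Any constant multiple of $d_j^W$ is therefore eventually at most $2^{g(N)}$ on this language, and NP has deficiency at most $g$.

*Separability.* Suppose that $M$ and $M'$ accept disjoint languages $A$ and $B$ relative to $K\oplus W$, and let stage $s+1$ treat $(M,M',\gamma)$. Since $W\in Z_{s+1}$, step 1 found no $z$. Thus
$$\Pr(X_s\cap Y_z)=0\quad\text{for all }z.\tag{5.2}$$

Let $z$ have length $\ell$, where $\ell$ is large enough that $n_*=\lfloor\ell^{\gamma/(2f)}\rfloor\ge n_{s+1}$. Let $\sigma$ be the table given by (b) for $s$, $a_s$, and $n_*$, together with the finitely many values of $W$ that determine membership in $Z_s$. We can compute $\sigma$ in time $O(2^{\ell^{\gamma/2}})$. By the choice of $a_{s+1}$,
$$n^{a_s}+\ell^r\le n^{a_{s+1}}\quad\text{for all }n>n_*.\tag{5.3}$$
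We consider only paths whose $K$-queries are answered correctly, and we identify each path with its patch.

**Claim.** Let $\alpha$ be an accepting path of $M$ on $z$ that agrees with $W$. Let $\beta$ be an accepting path of $M'$ on $z$ that agrees with $\sigma$. Then $\alpha$ and $\beta$ give different values to some string.

Suppose not. Since $W$ is in the support of $X_{s+1}$, the sets $U\in X_{s+1}$ that agree with $\sigma$ and $\alpha$ have positive probability. For each such $U$, the set $U^\beta$ agrees with $\sigma$, $\alpha$, and $\beta$. Hence $U^\beta\in Z_s\cap Y_z$.

Now let $1\le i\le s$ and $n\ge n_i$. If $n\le n_*$, then $U^\beta\notin\mathcal E(i,a_i,n)$, because $U^\beta$ agrees with $W$ on $\sigma$. Suppose that $n>n_*$ and $U^\beta\in\mathcal E(i,a_i,n)$, by way of a patch $\pi$. Applying $\beta$ and then $\pi$ amounts to one patch of size at most $\ell^r+n^{a_s}$. By (5.3), this puts $U$ in $\mathcal E(s+1,a_{s+1},n)$, contradicting $U\in X_{s+1}$.

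So $U^\beta\in X_s\cap Y_z$ for a set of $U$ having positive probability. By (5.1), this contradicts (5.2), and the claim is proved.

The separator starts with the table $\sigma$ and repeats the following round $\ell^r+1$ times. It searches for an accepting path $\beta$ of $M'$ on $z$ that agrees with the current table. If there is none, it accepts. Otherwise it queries $W$ on the domain of $\beta$ and adds the answers to the table. If all rounds are completed, it rejects.

If $z\in B$, then a true accepting path of $M'$ always agrees with the table, so $z$ is rejected. If $z\in A$, fix a true accepting path $\alpha$ of $M$. By the claim, each $\beta$ found conflicts with $\alpha$ on some string. That string is not yet in the table, since both paths agree with the table. Each completed round thus adds a new string from the domain of $\alpha$. There are at most $\ell^r$ such strings, so $z$ is accepted.

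Each search takes space polynomial in $\ell$ and the size of the table, so with $K$ it takes polynomial time in these quantities. The total time is $2^{O(\ell^{\gamma/2})}$, which is at most $2^{\ell^\gamma}$ for large $\ell$. The finitely many remaining inputs are handled by table lookup. ∎

Taking $g(N)=\sqrt N$ and applying Observation 2.3 gives the following.

**Corollary 5.5.** There is an oracle relative to which $\dim(\mathrm{NP}\mid\mathrm{EXP})=1$, but no disjoint NP pair is $\mathrm{TIME}(2^n)$-inseparable.

The separators in Theorem 5.4 run in subexponential time. Whether positive dimension implies P-inseparability therefore remains open. We expect a relativization barrier here as well.

**Conjecture 5.6.** There is an oracle relative to which $\dim(\mathrm{NP}\mid\mathrm{EXP})=1$ and every disjoint NP pair has a separator in P.
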